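\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\bb{{\bf b}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remn}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1}.}{\hfill q.e.d.\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large THE OPTIMAL GROWTH OF EIGENVALUE GAPS\\[.3em]
IN TERMS OF MEAN CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\narrower\small
Let $H=-\Delta+V$ act on a compact $d$-dimensional manifold immersed in
$\bbr^\nu$, with Dirichlet conditions if there is a boundary. Harrell bounded
the fundamental gap of $H$ by $4T/d$, where
$T=\langle u_1,(-\Delta+h^2/4)u_1\rangle$, $u_1$ is the ground state, and $h$ is
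the mean curvature. For the $k$-th gap, the known commutator inequalities lead
to the order $k^{2/d}$. We prove that
$$\lambda_{k+1}-\lambda_k\le C_\nu\,T\,k^{\alpha_d},\qquad
\alpha_2=\frac34,\qquad \alpha_d=\frac2{d+1}\quad(d\ge3).$$
In every dimension $d\ge2$ the exponent $\alpha_d$ is the smallest possible,
even for Dirichlet Laplacians on immersed hypersurfaces. In particular, the
order $k^{1/d}$ of spheres and flat domains cannot be reached with a constant
controlled by the first eigenvalue and the mean curvature.
\par}

\section{Introduction}

The eigenvalue gaps
$$\Gamma_k:=\lambda_{k+1}-\lambda_k$$
of a Schr\"odinger operator $H=-\Delta+V$ on a Euclidean submanifold $M$ are
limited by the mean curvature. For hypersurfaces, Harrell
\cite[Theorem 3.1]{Har} showed that
\begin{equation}\label{har}
\Gamma_1\le\frac4d\,T,\qquad
T:=\int_M\Big(|\nabla u_1|^2+\frac{h^2}4u_1^2\Big)dVol,
\end{equation}
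and he estimated the higher gaps by an inequality of Yang's type. That
inequality was extended to all codimensions in \cite{CC,EHI}. Combined with the
recursion of Cheng and Yang \cite{CY} (see \cite{CC,HS}), it gives
\begin{equation}\label{old}
\Gamma_k\le C_d(\lambda_1+\delta)k^{2/d},\qquad
\delta:=\sup_M\Big(\frac{h^2}4-V\Big),
\end{equation}
where $\lambda_1+\delta\ge T$. To our knowledge no better power of $k$ has been
established with a constant of this kind, although $k^{2/d}$ is the order of
$\lambda_k$ itself. For flat domains, Chen, Zheng, and Yang \cite{CZY} gave the
bound $\Gamma_k\le C_d\lambda_1k^{1/d}$, and they conjectured the same order on
manifolds, with a constant depending on the domain. A bound of that order for
submanifolds is stated in \cite{Zen}, but the hypothesis of its Lemma~2.3 is a
reversed Cauchy--Schwarz inequality, which requires the gradients of the
coordinate functions to have constant length.

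Here the best exponent in an extension of \eqref{har} to all gaps is
determined. It lies strictly between $1/d$ and $2/d$:
\begin{equation}\label{main}
\Gamma_k\le C_\nu\,T\,k^{\alpha_d},\qquad
\alpha_d:=\begin{cases}3/4,&d=2,\\ 2/(d+1),&d\ge3.\end{cases}
\end{equation}

The proof uses plane waves as trial functions, as is done in flat space in
\cite{CZY}. They must be localized where the tangent plane is almost constant,
and such places will be found by entropic optimal transport. This step is
related to the decay of the tilt-excess of varifolds \cite{Men} and to Serre's
use of transport for divergence-free tensors \cite{Ser}. The examples borrow the
opening of gaps by resonators from \cite{SA}, the gluing of surfaces by Scherk
towers and catenoids from \cite{Kap,KY}, and the coupling of sheets through
many small handles from homogenization theory \cite{BK}.

Section 2 constructs the localized states, and Section 3 proves \eqref{main}.
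Section 4 approximates weighted singular hypersurfaces by smooth ones. With its
help the exponent is shown to be optimal for $d\ge3$ in Section 5 and for $d=2$
in Section 6.

\section*{Notation}
\begin{itemize}
\item[] $M$ is a smooth, compact, connected manifold of dimension $d\ge2$,
possibly with boundary, and $X:M\to\bbr^\nu$, $\nu>d$, is an isometric
immersion. We put ${\bf h}=\Delta X$ and $h=|{\bf h}|$. The tangential and
normal parts of $y\in\bbr^\nu$ are $y^\top$ and $y^\perp$.
\item[] $V$ is real, bounded, and measurable. The eigenvalues of $H$, with
Dirichlet conditions on $\partial M$, are $\lambda_1<\lambda_2\le\cdots$, and
$u=u_1$ is the positive normalized ground state.
\item[] $d\mu:=u^2dVol$ and $\bb:={\bf h}+2\nabla u/u$.
\item[] Through Section 3, norms and inner products are those of $L^2(\mu)$,
and $C,c$ are positive constants depending only on $\nu$.
\end{itemize}

For a smooth map $Z:M\to\bbr^\nu$, the divergence theorem gives
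\begin{equation}\label{div}
\int {\rm div}_MZ\,d\mu=-\int Z\cdot\bb\,d\mu .
\end{equation}
Moreover $\|\bb\|^2=4T$, which is positive by \eqref{div} with $Z=X$. In the
proofs of the upper bounds we rescale so that
$$\|\bb\|^2=4T=1.$$
The operator $L:=u^{-1}(H-\lambda_1)u$ on $L^2(\mu)$ has eigenvalues
$\lambda_j-\lambda_1$. Its quadratic form is $\|\nabla f\|^2$ on
$\{f:fu\in H^1_0(M)\}$, and $C^\infty(M)$ is a form core. Gaps are tied to the
geometry by the following estimate.

\begin{lemma}\label{wave}
Suppose that $\Gamma_k>0$, and let
$\tau^2:=\frac12(\lambda_k+\lambda_{k+1})-\lambda_1$. For every unit vector
$e\in\bbr^\nu$ and every real $\chi\in C^\infty(M)$ with $\|\chi\|=1$,
$$\tfrac12\Gamma_k\le5\tau\|\nabla\chi\|+\tau\|\bb\chi\|
+\tau^2\big\||e^\perp|^2\chi\big\|.$$
\end{lemma}

\begin{pf}
Since $\Gamma_k\le2\tau^2$, we may assume $\|\nabla\chi\|\le\tau$. Put
$f=\chi\exp(i\tau e\cdot X)$, and define $\gamma$ by
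${\rm sgn}(L-\tau^2)f=\gamma\exp(i\tau e\cdot X)$. The sign operator is unitary
and commutes with $L$, so $\|\gamma\|=1$ and
$\|\nabla\gamma\|\le\|\nabla f\|+\tau\le3\tau$. Expand the form of $L$ and apply
\eqref{div} to $Z=\bar\gamma\chi e$, as is permitted by density. The result is
$$\big\langle f,|L-\tau^2|f\big\rangle=\int\Big(\nabla\bar\gamma\cdot\nabla\chi
-i\tau\bar\gamma\,e\cdot(2\nabla\chi+\chi\bb)
-\tau^2|e^\perp|^2\bar\gamma\chi\Big)d\mu .$$
The left side is at least $\Gamma_k/2$, and Cauchy--Schwarz bounds the right
side.
\end{pf}

\section{Sum rules and nearly flat states}

Let $K$ be the operator $-\Delta+|\bb|^2/4$, transferred to $L^2(\mu)$. Its form
is
$$K[f]=\int_M|\nabla(fu)|^2dVol+\tfrac14\|\bb f\|^2,
\qquad fu\in H_0^1(M),\quad\|\bb f\|<\infty.$$
Because $|\nabla u|/u\le|\bb|/2$,
\begin{equation}\label{KL}
\tfrac12\|\nabla f\|^2\le K[f]\le2\|\nabla f\|^2+\|\bb f\|^2 .
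\end{equation}
Let $N(z)$ be the number of eigenvalues of $K$ not exceeding $z$.

\begin{lemma}\label{count}
$N(1)\ge1$, and $N(z)\le k$ whenever $2z<\lambda_{k+1}-\lambda_1$. Furthermore,
$$N(y)\le C(y/z)^{d/2}N(z),\qquad0<y\le z.$$
\end{lemma}

\begin{pf}
The first two statements follow from \eqref{KL} and min--max. For a bounded
potential that is at least $h^2/4$, Theorem~2.1 of \cite{EHI} shows that the
eigenvalues $\varepsilon_j$ satisfy
\begin{equation}\label{yang}
\sum_j(z-\varepsilon_j)_+^2\le\frac4d\sum_j(z-\varepsilon_j)_+\,\varepsilon_j
\end{equation}
when $z$ is an eigenvalue. By convexity between consecutive eigenvalues this
holds for all $z$. Truncating the potential $|\bb|^2/4\ge h^2/4$ and using
monotone convergence of forms, we obtain \eqref{yang} for $K$.

As in \cite{HH}, inequality \eqref{yang} says that
$z^{-2-d/2}\sum(z-\varepsilon_j)_+^2$ is nondecreasing. For $z\ge2y$ this yields
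$(2y)^{-2-d/2}y^2N(y)\le z^{-d/2}N(z)$. The case $y\le z\le2y$ is trivial.
\end{pf}

\begin{prop}\label{flat}
There is $A\ge1$, depending only on $\nu$, such that for each $\beta\ge1$ there
are a unit vector $e$ and a real $\chi\in C^\infty(M)$ with $\|\chi\|=1$ and
$$\|\nabla\chi\|^2+\|\bb\chi\|^2\le C\beta,\qquad
\|e^\perp\chi\|^2\le C\,\frac{N(A\beta)^2}{\beta^{d+1}}.$$
\end{prop}

\begin{pf}
Let $\omega$ be normalized Lebesgue measure on the closed unit ball $B$ of
$\bbr^\nu$. A continuous positive kernel on a product of compact metric spaces
can be multiplied by positive continuous functions of the separate variables so
that it becomes the density of a coupling of two given probability measures
(Schr\"odinger's system; see \cite{Beu}). Thus there is
$$p(x,y)=\exp\big(\beta X(x)\cdot y-\Phi(x)-\Psi(y)\big),\qquad
\int p(x,y)\,d\omega(y)=\int p(x,y)\,d\mu(x)=1 .$$
The first normalization shows that $\Phi$ is smooth.

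Let $(x,Y)$ have the law $p\,d\mu\,d\omega$, and put
$\bar y(x)=\int y\,p(x,y)\,d\omega(y)$. Differentiation gives
$$\nabla\log p=\beta(y-\bar y)^\top,\qquad
{\rm div}_M\bar y=\beta\int|(y-\bar y)^\top|^2p\,d\omega .$$
Since $|\bar y|\le1$, it follows from \eqref{div} that
\begin{equation}\label{tang}
{\mathbb E}\,|(Y-\bar y)^\top|^2\le1/\beta .
\end{equation}
The functions $\chi_y:=\sqrt{p(\cdot,y)}$ have norm one, and by \eqref{tang} and
\eqref{KL},
\begin{equation}\label{ener}
\int\|\nabla\chi_y\|^2d\omega\le\beta/4,\qquad\int K[\chi_y]\,d\omega\le2\beta .
\end{equation}

We first show that $Y$, given $x$, cannot concentrate on a small set. Suppose
that $0\le s(x,y)\le1$ and $\int s(x,y)\,d\omega(y)\le v$ for all $x$, and write
$s_y=s(\cdot,y)$. If $\|f\|=1$, then
$$\int|\langle f,s_y\chi_y\rangle|^2d\omega
\le\iint|f|^2s^2\,d\mu\,d\omega\le v .$$
The spectral projection $\Pi$ of $K$ for $[0,A\beta]$ therefore satisfies
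$\int\|\Pi(s_y\chi_y)\|^2d\omega\le N(A\beta)v$. By \eqref{ener}, also
$\int\|(1-\Pi)\chi_y\|^2d\omega\le2/A$. Hence
\begin{equation}\label{anti}
{\mathbb E}\,s(x,Y)=\int\langle\chi_y,s_y\chi_y\rangle\,d\omega
\le\sqrt{2/A}+\sqrt{N(A\beta)v}.
\end{equation}

Let $q=\nu-d$, and let $Y_0,\dots,Y_q$ be copies of $Y$ that are independent
given $x$. Let $\Lambda_j$ be the affine span of the $Y_i$ with $i\ne j$. Its
projection to the normal space at $x$ has dimension less than $q$. So the set
$$\{y\in B:\ |(y-\bar y)^\top|^2\le A/\beta,\
{\rm dist}(y,\Lambda_j)\le\sigma\}$$
has measure at most $C(A/\beta)^{d/2}\sigma$. Take for $s(x,y)$ the conditional
probability, given $x$, that $y$ lies in this set. Then \eqref{tang} and
\eqref{anti} give
$${\mathbb P}\big({\rm dist}(Y_j,\Lambda_j)\le\sigma\big)\le\frac1A+
\sqrt{\frac2A}+\Big(CN(A\beta)(A/\beta)^{d/2}\sigma\Big)^{1/2}.$$
Fix $A$ large, and then put $\sigma=c\beta^{d/2}/N(A\beta)$ with $c$ small, so
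that the right side is at most $1/(2q)$. Let $G\subset B^{q+1}$ be the set of
${\bf y}=(y_0,\dots,y_q)$ for which ${\rm dist}(y_j,\Lambda_j)>\sigma$ for all
$j\ge1$. It has probability at least $1/2$.

Put $\chi_{\bf y}=\prod_j\chi_{y_j}$ and $z_j=y_j-y_0$. With integrals taken
against $\omega^{\otimes(q+1)}$,
$$\int_G\|\chi_{\bf y}\|^2\ge\frac12,\quad
\int\|\bb\chi_{\bf y}\|^2=1,\quad
\int\|\nabla\chi_{\bf y}\|^2\le\frac{(q+1)\beta}4,\quad
\int\|z_j^\top\chi_{\bf y}\|^2\le\frac2\beta .$$
The last two bounds come from \eqref{tang}, the cross terms having mean zero.
Consequently, for some ${\bf y}\in G$ the function
$\chi=\chi_{\bf y}/\|\chi_{\bf y}\|$ satisfies
$$\beta^{-1}\big(\|\nabla\chi\|^2+\|\bb\chi\|^2\big)
+\beta\sum_{j=1}^q\|z_j^\top\chi\|^2\le C .$$

By the definition of $G$, the $z_j$ span a $q$-dimensional space $W$, and a unit
vector $w=\sum a_jz_j$ has $|a_j|\le1/\sigma$. Thus
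$|w^\top|\le\sigma^{-1}\sum|z_j^\top|$ at every point of $M$. Orthogonal
projections of equal rank in $\bbr^\nu$ satisfy $\|(1-P)P'\|=\|(1-P')P\|$.
Applied to $W$ and the normal space, this shows that any unit vector $e\perp W$
has $|e^\perp|\le\sigma^{-1}\sum|z_j^\top|$. Therefore
$\|e^\perp\chi\|^2\le C/(\sigma^2\beta)$, which is the claim.
\end{pf}

\section{Upper bounds on all eigenvalue gaps}

\begin{thm}\label{upper}
For every $k\ge1$,
\begin{equation}\label{fine}
\Gamma_k^2\,(\lambda_{k+1}-\lambda_1)^{(d-3)/2}\le C\,k\,T^{(d+1)/2}.
\end{equation}
Moreover, $\Gamma_k\le CTk^{2/(d+1)}$ if $d\ge3$, and $\Gamma_k\le CTk^{3/4}$ if
$d=2$.
\end{thm}

\begin{remn}
\rm For hypersurfaces $C$ depends only on $d$. It has not been optimized, and
for $k=1$ the sharp constant is that of \eqref{har}.
\end{remn}

\begin{pf}
Assume $4T=1$ and $\Gamma_k>0$, and take $\tau$ as in Lemma~\ref{wave}. Then
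$\tau^2<\lambda_{k+1}-\lambda_1\le2\tau^2$. We claim that
\begin{equation}\label{two}
\tau^d\le Ck,\qquad\Gamma_k^2\le Ck\,\tau^{3-d}.
\end{equation}
For $\tau^2\le2A$ both are clear, because $\Gamma_k\le2\tau^2$. Otherwise put
$m=k/\tau^d$. Lemma~\ref{count} gives
$$N(y)\le Cm\,y^{d/2},\qquad0<y\le\tau^2/2 .$$
The choice $y=1$ yields $m\ge c$, which is the first claim.

If $m\tau>\tau^2/(2A)$, then $\Gamma_k^2\le4\tau^4\le8Am\tau^3$. If not, let
$\beta=\max(1,m\tau)$. This is comparable to $m\tau$, and $A\beta\le\tau^2/2$.
Since $|e^\perp|\le1$, Lemma~\ref{wave} and Proposition~\ref{flat} give
$$\Gamma_k^2\le C\big(\tau^2\beta+\tau^4m^2/\beta\big)\le Cm\tau^3 .$$
This proves \eqref{two}, and \eqref{fine} follows by scaling. For $d\ge3$,
insert $\lambda_{k+1}-\lambda_1\ge\Gamma_k$ in \eqref{fine}. For $d=2$,
\eqref{two} gives $\Gamma_k^2\le Ck\tau\le Ck^{3/2}$.
\end{pf}

The ground state is eliminated by comparing quadratic forms, as in \cite{Har}.

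\begin{cor}
With $\delta$ as in \eqref{old}, $\Gamma_k\le C(\lambda_1+\delta)k^{\alpha_d}$.
For $H=-\Delta+gh^2$ with $g>0$,
$\Gamma_k\le C\max(1,\frac1{4g})\lambda_1k^{\alpha_d}$. For the Laplacian of a
closed submanifold,
$$\Gamma_k\le\frac{Ck^{\alpha_d}}{Vol(M)}\int_Mh^2\,dVol .$$
\end{cor}

\section{Smoothing of weighted hypersurfaces}

From now on $V=0$ and $\nu=d+1$, so that $T\le\lambda_1+\sup h^2$.

A {\it sheet} is a relatively compact open part of an immersed hypersurface that
is smooth except along finitely many separated {\it junctions}. Near a junction
the hypersurface is $Y\times\bbr^{d-1}$, where $Y$ consists of rays in a plane,
possibly repeated, joined at the origin. The unit directions of the rays must be
the sides of a rhombus, or the $2n+2$ unit sides of a triangle with side lengths
$n,n,2$, where $n\ge2$.

For each such $Y$ there is a connected, singly periodic minimal surface in
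$\bbr^3$, a saddle tower, with one end for each ray. Each end is smoothly
asymptotic to a half-plane parallel to its ray and to the period. Indeed, towers
exist for all convex polygons with an even number of unit sides, except
parallelograms with side lengths $1$ and $j\ge2$; see \cite{Kar,PT} and
\cite[Appendix]{MRT}.

The {\it flat part} of a sheet is the set where it is locally a piece of a
hyperplane. A {\it tie} designates two planar pieces of dimension $d$ or $d-1$,
lying in flat parts and having the same image in $\bbr^{d+1}$, and requires
functions, or their traces, to agree on them. A {\it model} is a finite family of
sheets $\Sigma_i$ with weights $w_i>0$ and some ties. Its eigenvalues are those
of the quotient
$$\sum w_i\int_{\Sigma_i}|\nabla f|^2\Big/\sum w_i\int_{\Sigma_i}f^2$$
on the functions in $\bigoplus H^1_0(\Sigma_i)$ that obey the ties. Here $H^1_0$
is the closure of the compactly supported Lipschitz functions. Sheets that cross
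or overlap without a tie do not interact.

\begin{prop}\label{real}
Suppose that $h\le h_0$ on the sheets of a model, and that on each sheet the
nonzero functions vanishing on the flat part have Rayleigh quotient at least
$2\Lambda$. Then there are smooth compact immersed hypersurfaces $M_n$ with
boundary, possibly disconnected, such that $\limsup_n\sup_{M_n}h\le h_0$ and
$\min(\lambda_j(M_n),\Lambda)\to\min(\lambda_j,\Lambda)$ for every $j$.
\end{prop}

\begin{pf}
We make three successive changes, each with arbitrarily small effect. Two
consequences of min--max and Rellich's theorem will be used. Eigenvalues converge
along a decreasing sequence of closed form domains to those of the intersection.
They also converge under a change of geometry if the following both hold:
\begin{itemize}
\item[(i)] sequences bounded in $H^1$ subconverge in $L^2$, without loss of mass,
to admissible functions, and the energy is lower semicontinuous;
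\item[(ii)] a dense set of admissible functions can be transplanted linearly,
with convergence of energy and mass.
\end{itemize}

{\it Removal of weights.} We may suppose that the $w_i$ are integers. Replace
$\Sigma_i$ by $nw_i$ copies of weight one. Cover the ties and the flat parts by
countably many very small balls of the appropriate dimension, whose doubles stay
within them, and select finitely many. For each selected ball $P$ introduce one
further sheet of weight one, called a patch.

If $\dim P=d$, the patch is the double of $P$, tied on $P$ to all copies of the
piece or pieces concerned. If $\dim P=d-1$, the two tied sheets lie near $P$ in
hyperplanes $\Pi_1,\Pi_2$. The patch is then the part of $\Pi_1\cup\Pi_2$ in the
concentric ambient ball of twice the radius, with a junction if $\Pi_1\ne\Pi_2$.
Choose distinct half-balls $P_i\subset\Pi_i$ with base $P$, and tie the patch on
$P_i$ to all copies of the $i$-th sheet. No other ties are retained.

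An eigenfunction of the original model can be put on all copies and extended to
the patches with cutoffs. The patches carry a fraction $O(1/n)$ of its mass and
energy, which gives the upper bound on the eigenvalues. For the lower bound,
detach the patches but keep the equalities between copies that they imply. The
form then splits into three orthogonal parts. The patches have spectrum above
$\Lambda$, being small. The functions equal on all copies give the original
model with only the selected ties. The functions with zero sum over the copies
vanish on the balls selected in the flat parts. As the selection grows, the
eigenvalues of the second part tend to the original ones, and those of the third
rise above $\Lambda$, uniformly in $n$. We fix a large selection and then take
$n$ large.

{\it Removal of junctions.} All ties are now $d$-dimensional and compactly
contained in the sheets. We may drop them in a thin neighborhood of the
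junctions. Since compactly supported admissible functions are dense, we may also
shrink the sheets slightly, so that each is a product near each junction.

Replace that product by the corresponding part of
$\varepsilon{\cal S}\times\bbr^{d-2}$, where ${\cal S}$ is the saddle tower. At a
fixed distance from the axis its ends are graphs of $C^2$ norm $O(\varepsilon)$.
Cutting them off there creates mean curvature $O(\varepsilon)$.

Within distance $C\varepsilon$ of its axis the tower is a chain of congruent
connected cells. The rest consists of uniformly Lipschitz graphs, which converge
smoothly away from the axis. Apply the Poincar\'e and trace inequalities on each
cell, sum, and integrate over $\bbr^{d-2}$. The traces of $f$ on the inner edges
of any two ends then differ in $L^2$ by
$O(\varepsilon^{1/2})\|\nabla f\|$, and the mass within distance $r$ of the axis
is $O(r+\varepsilon)\|f\|_{H^1}^2$. This gives (i), with limits admissible for
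the unshrunk sheets. For (ii), use the functions that near a junction depend
only on the variables along it. They are dense, as one sees by composing
Lipschitz functions with retractions of $Y$.

{\it Removal of ties.} Let $a\to0$, and define $\ell$ by $\ell^d=a^{d-3/2}$, so
that $a\ll\ell$. In each tie take the points of a translate of $\ell\bbz^d$.
Choose the translates so that, on each sheet, the balls of radius $c\ell$ about
all these points are disjoint. The catenoid of waist radius $a$ consists of the
graphs $\pm\zeta$, where
$$\zeta(r)=\int_a^r\big((t/a)^{2d-2}-1\big)^{-1/2}dt,\qquad
b:=\zeta(c\ell)\to0 .$$
Using a fixed cutoff, displace the tied parts of the patches by $2b$ in the
normal direction. Replace each pair of facing balls by the catenoid, with
$\zeta$ cut off to the constant $b$ on $c\ell/2<r<c\ell$. The mean curvature
created is $O(b)+O(a^{d-1}\ell^{-d})$, which tends to zero.

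Parametrize each half-catenoid radially by the annulus $a<r<c\ell$, essentially
by arc length. These maps are uniformly bi-Lipschitz, and their distortion tends
to one outside a set of vanishing measure. A function obeying the ties matches
across the waists, so (ii) holds. Conversely, functions on the new hypersurface
extend across the holes with uniformly bounded $H^1$ norm. Cauchy--Schwarz along
the meridians, followed by Poincar\'e's inequality in each lattice cell, bounds
the two values $f,f'$ on a compact subset of the interior of a tie by
$$\int|f-f'|^2\le C\big(\ell^2+\ell^da^{2-d}\log(1/a)\big)\|f\|^2_{H^1}
=o(1)\|f\|^2_{H^1}.$$
This proves (i). Finally, exhaust the resulting open hypersurface by smooth
compact subdomains.
\end{pf}

\begin{cor}\label{conn}
Suppose, in addition, that the model has no eigenvalue in an interval of length
$\gamma$ contained in $(\lambda_1,\Lambda)$, and at most $k_0$ eigenvalues below
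it. Then there are a connected hypersurface $M$ and an index $k\le k_0$ with
$$\Gamma_k(M)\ge\gamma/2,\qquad
\lambda_1(M)+\sup_Mh^2\le2(\lambda_1+h_0^2).$$
\end{cor}

\begin{pf}
For large $n$, take a component of $M_n$ that carries $\lambda_1(M_n)$.
\end{pf}

\section{Large gaps when $M$ is a hypersurface}

\begin{thm}\label{lowd}
For each $d\ge2$ there are $c>0$ and a sequence of compact connected
hypersurfaces immersed in $\bbr^{d+1}$, with indices $k\to\infty$, whose
Dirichlet Laplacians satisfy
$$\Gamma_k\ge c\,(\lambda_1+\sup h^2)\,k^{2/(d+1)}.$$
\end{thm}

The model is a network of hyperplanes carrying resonators of a single frequency.
Let $\lambda_*$ be the first Dirichlet eigenvalue of the unit ball
$D_y\subset\bbr^d$ centered at $y$, and let $\phi_y$ be the positive normalized
eigenfunction, extended by zero. Put
$$Q(f,g)=\int(\nabla f\cdot\nabla g-\lambda_*fg),\qquad Sf(y)=Q(f,\phi_y).$$
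By Green's formula, $Sf(y)$ is a nonzero multiple of the mean of $f$ on
$\partial D_y$. Hence $S$ is a bounded radial Fourier multiplier, whose symbol
does not vanish on some ball $|\xi|\le\rho_0$.

Write $\xi_n$ for the projection of $\xi\in\bbr^{d+1}$ to $n^\perp$, and put
$\rho=4\sqrt{\lambda_*}$. Choose a finite union ${\cal N}$ of orthonormal bases,
with no two vectors parallel, such that every $|\xi|\le\rho$ has
$|\xi_n|\le\rho_0$ for some $n\in{\cal N}$. The network consists of the
hyperplanes $x\cdot n\in s\bbz$, $n\in{\cal N}$. An $H^1$ function on it has
matching traces on all intersections, and $Q$ and $S$ act on each hyperplane
separately.

\begin{lemma}\label{net}
There are $s,c_0,C_0>0$ and an integer $J$ such that every $H^1$ function on the
network satisfies
$$Q(f,f)+C_0\sum_y|Sf(y)|^2\ge c_0\|f\|_{H^1}^2,$$
where $y$ runs through a lattice $\frac3J\bbz^d$ in each hyperplane.
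\end{lemma}

\begin{pf}
In this proof give the hyperplanes the weight $s/|{\cal N}|$. Suppose first that
$\|f\|=1$ and $\|\nabla f\|^2\le2\lambda_*$. Define $F_n\in L^2(\bbr^{d+1})$ by
$F_n(x+tn)=f(x)$ for $x\cdot n\in s\bbz$ and $0\le t<s$.

Two families of hyperplanes form the product of a planar grid of mesh comparable
to $s$ with $\bbr^{d-1}$. Integration along the grid gives
$\|F_n-F_{n'}\|\le C_{\cal N}s$. If $F$ is any one of the $F_n$, then, as
$s\to0$, $\|F\|=1+o(1)$ and
$$\frac1{|{\cal N}|}\sum_n\int\min(|\xi_n|^2,\rho^2)\,|\hat F|^2d\xi
\le2\lambda_*+o(1).$$
At least half of the $n$ satisfy $|\xi_n|^2\ge|\xi|^2/2$. So $|\hat F|^2$ has
mass at most $\frac12+o(1)$ in $|\xi|>\rho$. By the choice of ${\cal N}$, it
follows that $\|Sf\|\ge c>0$ once $s$ is fixed small.

For $|y-y'|\le1$,
$$|Sf(y)-Sf(y')|\le C\|\phi_y-\phi_{y'}\|_{H^1}\|f\|_{H^1(B_2(y))}.$$
Translation is continuous in $H^1$, so $\sum_y|Sf(y)|^2\ge c'>0$ once $J$ is
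fixed large. Therefore, for all $f$,
$2\lambda_*\|f\|^2\le\|\nabla f\|^2+C_0\sum|Sf(y)|^2$, which implies the lemma.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{lowd}]
Fix a small $\epsilon>0$, and let $R$ be large. For each hyperplane $\Pi$ of the
network that meets the ball $B_R$, take the sheet $U=\Pi\cap B_R$ with weight
$1-J^d\epsilon$. Tie these sheets along their intersections.

The lattice in $\Pi$ has $J^d$ cosets modulo $3\bbz^d$. For each coset add a
sheet of weight $\epsilon$, namely the union of $U$ with those $D_y$ of the coset
that meet $U$. Tie it to $U$ outside the closures of these balls. Let
$k_0\le CR^{d+1}$ be the total number of balls used.

An admissible function consists of a function $f$ on the network, vanishing
outside $B_R$, and of arbitrary $\psi_y\in H_0^1(D_y)$. Its value on an added
sheet is $f+\sum\psi_y$, summed over the coset. Its energy minus $\lambda_*$
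times its mass is
$${\cal Q}=Q(f,f)+\epsilon\sum_y\big(2Q(f,\psi_y)+Q(\psi_y,\psi_y)\big).$$
The choice $f=0$, $\psi_y\in\bbr\phi_y$ shows that $\lambda_{k_0}\le\lambda_*$.

In general write $\psi_y=a_y\phi_y+\psi'_y$ with $\psi_y'\perp\phi_y$, and impose
the $k_0$ linear conditions $2\epsilon a_y=C_0Sf(y)$. For the unused balls
$Sf(y)=0$. Since $\lambda_*$ is simple, Lemma~\ref{net} gives
$${\cal Q}\ge c_0\|f\|_{H^1}^2+\epsilon\sum_y\Big(c\|\psi_y'\|_{H^1}^2
-C\|f\|_{H^1(D_y)}\|\psi_y'\|_{H^1}\Big).$$
The balls have bounded overlap. So for small $\epsilon$, independent of $R$, this
is at least $\frac{c_0}2\|f\|_{H^1}^2+\frac{c\epsilon}2\sum\|\psi_y'\|_{H^1}^2$.
Also $\sum a_y^2\le C_\epsilon\|f\|_{H^1}^2$. Hence
$\lambda_{k_0+1}\ge\lambda_*+\gamma$, with $\gamma>0$ independent of $R$.

The trial function $f=(R-|x|)_+$, $\psi_y=0$ gives $\lambda_1\le CR^{-2}$.
Corollary~\ref{conn}, with $h_0=0$, now produces $M$ and $k\le CR^{d+1}$ with
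$\Gamma_k\ge cR^2(\lambda_1+\sup h^2)$. By Theorem~\ref{upper}, $k\to\infty$ as
$R\to\infty$.
\end{pf}

\section{Large gaps when $M$ is a surface}

\begin{thm}\label{low2}
For each $\alpha<3/4$ there is a sequence of compact connected surfaces immersed
in $\bbr^3$, with indices $k\to\infty$, whose Dirichlet Laplacians satisfy
$$\Gamma_k\ge(\lambda_1+\sup h^2)\,k^{\alpha}.$$
\end{thm}

\begin{remn}
\rm Thus the exponent $3/4$ cannot be lowered. We do not decide whether
$k^{3/4}$ can be improved by a factor smaller than every power, such as a
logarithm. The examples of Sections 5 and 6 have boundary and are not embedded.
\end{remn}

The model consists of finitely many horizontal squares of side $1/E$, joined by
vertical walls of relative weight $E$. The pull of the walls is balanced by mean
curvature $O(E)$. On the squares, waves of frequency $\xi$ have energy $|\xi|^2$.
The walls will have a band that crosses the energy $1$ on the same circle
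$|\xi|=1$, in the opposite direction. The interaction of the two then opens a gap
of order $\sqrt E$. The first lemma supplies the band.

\begin{lemma}\label{band}
For every small $\kappa>0$ there are smooth radial functions
$\rho_{ij}=\rho_{ji}\ge0$ on $\bbr^2$, $i,j\in\{1,2\}$, compactly supported in
$\frac12<|n|<\pi/\kappa$, such that
\begin{align*}
m_{ij}(\xi)&=\delta_{ij}\sum_l\int\rho_{il}(n)\cos(\kappa|n|)\,dn
-\int\rho_{ij}(n)\cos(n\cdot\xi)\,dn,\\
g_i(\xi)&=\sum_l\int\rho_{il}(n)\int_0^{|n|}\frac{\sin\kappa(|n|-r)}\kappa
\cos\frac{r\,n\cdot\xi}{|n|}\,dr\,dn
\end{align*}
have the following properties.
\begin{itemize}
\item[\rm a)] $m(\xi)^{-1}$ is bounded outside each neighborhood of the circle
$|\xi|=1$.
\item[\rm b)] Near the circle, one eigenvalue of $m$ is at most $-c<0$. The other
is $-(|\xi|^2-1)D(\xi)$, with $D$ continuous and positive.
\item[\rm c)] On the circle, $g$ is not orthogonal to $\ker m$.
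\end{itemize}
\end{lemma}

\begin{pf}
Let $\omega_r$ be the uniform probability measure on $|n|=r$, and let $J_0$ be
the Bessel function. Define $\ell<\pi/\kappa$ by
$2\cos\kappa\ell=-\cos\kappa-J_0(1)$. We begin with the measures
$$\rho_{11}=\omega_\ell+\sigma\omega_1,\qquad
\rho_{12}=\omega_\ell+\theta\omega_1,\qquad\rho_{22}=\omega_\ell .$$
For $\sigma=0$ the eigenvectors of $m$ are $(1,\pm1)$. If also $\theta=1$, the
eigenvalues are
$$m_-=J_0(|\xi|)-J_0(1),\qquad m_+=-J_0(1)-J_0(|\xi|)-2J_0(\ell|\xi|).$$
Recall that $J_0(1)>0.76$, that $J_0'<0$ up to the first zero of $J_0$, that
$|J_0|<0.41$ afterwards, and that $J_0\to0$ at infinity. Treating $|\xi|\le1$ and
$|\xi|\ge1$ separately, we get $m_+\le-0.3$ when $\kappa$ is small, because
$\ell$ is then large. So a) and b) hold. Since $\partial_\theta m_->0$ on the
circle, they persist for small $\sigma>0$ after an adjustment of $\theta$.

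On the circle the kernel is now spanned by $v=(1+x,-1+x)$, with $x$ small. The
equation $(1,1)\cdot mv=0$ reads
$$2m_+x+\sigma(\cos\kappa-J_0(1))(1+x)=0,$$
where $m_+<0$ is taken at the adjusted $\theta$. Thus $x>0$. With
$G(r)=\kappa^{-1}\int_0^r\sin\kappa(r-t)\,J_0(t)\,dt$,
$$g\cdot v=2x\big(2G(\ell)+\theta G(1)\big)+\sigma(1+x)G(1).$$
Clearly $G(1)>0$. Integration by parts and $\int_0^\infty J_0=1$ show that
$\kappa G(\ell)-\sin\kappa\ell\to0$ as $\kappa\to0$, while $\sin\kappa\ell$ has a
positive limit. Hence $g\cdot v>0$.

Finally, replace $\omega_1$ and $\omega_\ell$ by nearby smooth radial densities.
This changes $m$ little, uniformly on $\bbr^2$, and changes $m$ and $g$ little in
$C^1$ on compact sets. A further adjustment of $\theta$ preserves a)--c).
\end{pf}

Fix a large integer $P$. Let $1/s$ be a large integer, and put
$$E=s^P,\qquad R=1/E,\qquad\Omega=(0,R)^2 .$$
Constants below may depend on $\kappa$ and $P$, but not on $s$.

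\medskip\noindent{\it The plan of the walls.}
Take vertices $(p,i)$, with $p\in s(\bbz+\frac12)^2$ and $i\in\{1,2\}$. Join
$(p,i)$ to $(p+n,j)$ by a straight edge of weight
$s^4\rho_{ij}(n)\sin(\kappa|n|)/\kappa$, if this is positive. The edges with
given $\pm n$ and $\{i,j\}$ form straight paths of constant weight, called
{\it lines}. Keep only the edges that meet $\Omega$, and identify vertices of
different lines only inside $\Omega$. These are the {\it inner} vertices.
Functions are required to vanish at free ends.

Call a continuous $\psi$ {\it harmonic} if $\psi''+\kappa^2\psi=0$ on each edge.
On an edge of length $r$ with end values $a,a'$,
\begin{equation}\label{edge}
\int(\psi'^2-\kappa^2\psi^2)
=\frac\kappa{\sin\kappa r}\big((a^2+a'^2)\cos\kappa r-2aa'\big).
\end{equation}

We complete the graph so that it imitates odd reflection in $\partial\Omega$.
Consider an edge of length $r$ from an inner vertex $(p,i)$ to a vertex
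$(\varsigma p',j)$ outside $\Omega$. Here $p'\in\Omega$, and $\varsigma$ is the
reflection in a side, in which case we put $l=3$, or in a corner, in which case
$l=2$. The {\it partner} of this edge runs from $(p',j)$ to $(\varsigma p,i)$. It
has the same length and weight, and the two outer ends are at distance at most
$r$.

If the partner is a different edge, join the outer ends by two added segments of
the same weight, so that the whole path has length $r+l\pi/\kappa$. At each of
the three corners of the path, prolong both segments by a stub of length
$\pi/(2\kappa)$. If the edge is its own partner, prolong it to the length
$(r+(l+1)\pi/\kappa)/2$. Subdivide all new pieces into edges with lengths in
$[\frac12,1]$, and call the resulting graph ${\cal G}$.

Let ${\cal P}_1$ be the space of harmonic functions that vanish at the inner
vertices. On it the weighted form $\int_{\cal G}(\psi'^2-\kappa^2\psi^2)$ is a
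direct sum over the paths just built, and it is nondegenerate. Indeed, a null
vector satisfies Kirchhoff's conditions at the new vertices. On a stub it is
determined by its value at the root, where its derivative is zero. It therefore
solves the equation along the whole path, whose length is not a multiple of
$\pi/\kappa$, and so it vanishes. Since $r$ ranges over a compact subset of
$(0,\pi/\kappa)$, the nondegeneracy is uniform in the weighted $H^1$ norm.

Let ${\cal P}_0$ be the complement of ${\cal P}_1$ among the harmonic functions,
orthogonal with respect to the form. It is parametrized by the inner values
$a_i(p)$, with the norm $(s^2\sum|a_i(p)|^2)^{1/2}$. On ${\cal P}_0$, a path
contributes \eqref{edge} with $aa'$ replaced by $(-1)^laa'$. An edge that is its
own partner contributes $\kappa a^2(\cos\kappa r-(-1)^l)/\sin\kappa r$. The form
on ${\cal P}_0$ is thus
$$s^4\sum_{p\in\Omega}\sum_{n,i,j}\rho_{ij}(n)\,a_i(p)
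\big(a_i(p)\cos\kappa|n|-a_j(p+n)\big),$$
with $a$ extended by odd reflection. In the orthogonal basis
$\sin(\xi_1p_1)\sin(\xi_2p_2)$, $\xi\in\frac\pi R\{1,\dots,R/s\}^2$, it is
multiplication by the Riemann sum of mesh $s$ for $m(\xi)$. By Poisson summation
this equals
\begin{equation}\label{poisson}
m(\xi)+O(s^P)=m(\xi)+O(E),
\end{equation}
uniformly in $\xi$.

\medskip\noindent{\it The model.}
Fix a large integer $I$. Choose heights $z_\iota$, $\iota\in\bbz/(2I+1)$, by
making $I+1$ steps of length $\pi(1+1/I)$ upward and $I$ steps of length
$\pi(1+1/I)^2$ downward. Put $t_\iota=|z_{\iota+1}-z_\iota|$ and
$\kappa_\iota^2=1-\pi^2/t_\iota^2$. These $\kappa_\iota$ are small, so they have
graphs ${\cal G}_\iota$ as above.

Over each straight segment of ${\cal G}_\iota$, of weight $w$, erect a vertical
wall from $z_\iota$ to $z_{\iota+1}$. Take it in two copies, tied together, each
of weight $Ew/2$. Tie the walls along the vertical segments over common vertices.

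Group the lines with displacement $n$ into families of parallel lines with
spacing $|n|$, by translating them by multiples of $n$ turned through a right
angle. There are $O(s^{-4})$ families in all. For a family, let $y(x)$ be the
distance to the nearest line. Let $\chi$ be a fixed cutoff, equal to $1$ near $0$
and to $0$ on $[\frac18,\infty)$, and let $\sin\vartheta=E$. At each of the two
heights take $1/E$ copies of the graph over $\Omega$ obtained by moving the
horizontal square away from the walls by $y\chi(y)\tan\vartheta$. Call these
graphs {\it floors}, and give them the weight $Ew/2$.

Along each line the conormals of the two walls and of the $2/E$ half-floors sum
to zero. They form a triangle with side lengths $1/E,1/E,2$. So the floors and
walls of a family form one sheet with junctions, on which $h\le CE$. The walls
over the added segments are separate flat sheets.

The total weight of the floors at each level $\iota$ is bounded. Add the flat
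square $\Omega\times\{z_\iota\}$, with a weight that brings this total to a fixed
number $W$ and is at least $W/2$. Tie each floor to this square where $y>1/8$.
The curved parts lie in strips of width $1/8$, so Proposition~\ref{real} applies
with $\Lambda=2$.

\begin{lemma}\label{gap}
For small $s$ this model has no eigenvalue within $c\sqrt E$ of $1$, and at most
$CR^2s^{-4}$ eigenvalues below $1$. Its first eigenvalue is at most $CE^2$.
\end{lemma}

\begin{pf}
We may give the floors the flat metric of $\Omega$, since this changes the
eigenvalues by a factor $1+O(E^2)$. Let ${\cal Q}$ be energy minus mass. The
floors of a family have total weight $w/2$ at each level, and its lines are more
than $\frac12$ apart. So the traces $f_\iota$ on the lines satisfy
\begin{equation}\label{trace}
\sum_{\rm lines}w\int|f_\iota|^2\le C\|f\|^2_{H^1({\rm floors})}.
\end{equation}
On the walls over ${\cal G}_\iota$ let $z\in[0,t_\iota]$ be the distance from the
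height $z_\iota$, and put $\phi_\iota=\sqrt{2/t_\iota}\sin(\pi z/t_\iota)$. Fix a
smooth $\zeta_\iota\perp\phi_\iota$ with $\zeta_\iota(0)=1$ and
$\zeta_\iota(t_\iota)=0$.

The form domain is the direct sum
${\cal F}\oplus{\cal P}_0\oplus{\cal P}_1\oplus{\cal H}$ of the following spaces.
\begin{itemize}
\item An element of ${\cal F}$ is given by sine polynomials $F_\iota$ on $\Omega$
with frequencies $|\xi|\le2$, extended by zero. It equals $F_\iota$ on level
$\iota$. On the walls over the lines it equals
$F_\iota\zeta_\iota(z)+F_{\iota+1}\zeta_\iota(t_\iota-z)$, and on the other walls
it is zero. Its norm is that of $F$ in $L^2(\Omega)$.
\item ${\cal P}_0$ and ${\cal P}_1$ now denote the sums over $\iota$ of the spaces
defined above. A function $\psi$ is placed on the walls as
$E^{-1/2}\psi\,\phi_\iota$, and is zero on all levels.
\item ${\cal H}$ consists of the functions that are orthogonal to $\phi_\iota$ on
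the vertical segment over every vertex, and whose weighted mean over the floors
and the square of each level has no frequencies $|\xi|\le2$. It carries the
weighted $H^1$ norm.
\end{itemize}
We use the direct-sum norm. It dominates a constant multiple of the weighted
$H^1$ norm. In fact, the trace inequality applied to the odd periodic extensions
of $F$ and to their gradients shows that the wall part of an element of
${\cal F}$ has weighted $H^1$ norm $O(\sqrt E)\|F\|$.

{\it The form is coercive on ${\cal H}$.} On each level the mean has Rayleigh
quotient at least $4$. The difference between a floor and the square is supported
in strips of width $\frac14$, and the square has at least half the weight. Hence
the deviation from the mean has Rayleigh quotient at least $(4\pi)^2/3$.

Next consider the wall over an edge of length $r$, and a function orthogonal to
$\phi_\iota$ on both vertical sides. If it vanishes on the top and bottom, its
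Rayleigh quotient is at least
$\min(\pi^2/r^2+\pi^2/t_\iota^2,\,4\pi^2/t_\iota^2)\ge1+c$. Without that
assumption, compactness gives
$$\int(|\nabla f|^2-f^2)\ge c\|f\|^2_{H^1}-C\int_{\rm top,\,bottom}f^2,$$
uniformly in $r$. After summation with the weights $Ew$, the last term is
absorbed by \eqref{trace}. This proves coercivity. It also bounds the number of
eigenvalues below $1$ by
$\dim({\cal F}\oplus{\cal P}_0\oplus{\cal P}_1)\le C(R^2s^{-2}+Rs^{-4})$.

{\it The remaining blocks.} On ${\cal F}$ the form is $W(|\xi|^2-1)+O(E)$. On
${\cal P}_0$ it is given by \eqref{poisson}. On ${\cal P}_1$ it has a bounded
inverse, and ${\cal Q}({\cal P}_0,{\cal P}_1)=0$. Only the walls contribute to the
block between ${\cal F}$ and ${\cal H}$, which is therefore $O(\sqrt E)$.

For $f\in{\cal F}\oplus{\cal H}$, Green's formula has no contribution from the
vertical sides, and so
\begin{equation}\label{green}
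{\cal Q}(E^{-1/2}\psi\phi_\iota,f)
=-\phi_\iota'(0)\sqrt E\sum_{\rm lines}w\int\psi\,(f_\iota+f_{\iota+1}).
\end{equation}
By \eqref{trace}, all off-diagonal blocks are $O(\sqrt E)$. Now let
$f\in{\cal F}$, and let $\psi\in{\cal P}_0$ have inner values $a$. Writing $\psi$
on each edge in terms of its end values turns \eqref{green} into
\begin{equation}\label{coup}
-\phi_\iota'(0)\sqrt E\,\big\langle a,g_\iota(\xi)(F_\iota+F_{\iota+1})\big\rangle
+\sqrt E\,\|F\|\big(o(1)\|a\|+O(\|{\bf 1}_\partial a\|)\big).
\end{equation}
Here $g_\iota$ is the vector of Lemma~\ref{band} for $\kappa_\iota$, acting as a
multiplier. The term $o(1)$ comes from its Riemann sum on $|\xi|\le2$, and
${\bf 1}_\partial$ restricts to the vertices within $\pi/\kappa_\iota$ of
$\partial\Omega$.

{\it Inversion.} Let ${\cal K}\subset{\cal F}\oplus{\cal P}_0$ be spanned by the
modes with $\big||\xi|-1\big|\le\eta$, where in ${\cal P}_0$ only the eigenvectors
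for the small eigenvalues in Lemma~\ref{band} b) are kept. For each $\xi_2$ this
shell contains at most $C(R\sqrt\eta+1)$ values of $\xi_1$, and conversely.
Parseval's identity in one variable and Cauchy--Schwarz in the other give
\begin{equation}\label{shell}
\|{\bf 1}_\partial a\|^2\le C(\sqrt\eta+1/R)\|a\|^2\qquad\mbox{on }{\cal K}.
\end{equation}

For small $s$, the restriction of ${\cal Q}$ to ${\cal K}^\perp$ has an inverse
bounded by $C_\eta$, and its coupling to ${\cal K}$ is $O(\sqrt E)$. By
\eqref{coup} and \eqref{shell}, the Schur complement on ${\cal K}$ is the direct
sum over $\xi$ of the matrices
\begin{equation}\label{dirac}
\begin{pmatrix}Wx&\sqrt E\,U\\ \sqrt E\,U^t&-xD\end{pmatrix},
\qquad x=|\xi|^2-1,
\end{equation}
up to an error of norm at most $C\sqrt E(\eta^{1/4}+o(1))+C_\eta E$.

Here $D$ is diagonal and positive. By Lemma~\ref{band} c), $U^t$ is an invertible
diagonal matrix times the map $(F_\iota)\mapsto(F_\iota+F_{\iota+1})$. That map is
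invertible because the cycle of levels has odd length. A bounded diagonal
congruence reduces \eqref{dirac} to the case $W=1$, $D=1$. Its square is then
$x^2+E\,{\rm diag}(UU^t,U^tU)\ge cE$, with $c$ independent of $\eta$.

Fix $\eta$ small and then let $s\to0$. The operator of ${\cal Q}$ has an inverse
of norm at most $C/\sqrt E$. Since the mass is a uniformly bounded form, every
eigenvalue satisfies $|\lambda-1|\ge c\sqrt E$.

Finally, put $\sin(\pi x_1/R)\sin(\pi x_2/R)$, extended by zero, on all levels and
on the walls over the lines, and put zero on the other walls. This trial function
gives $\lambda_1\le CR^{-2}=CE^2$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{low2}]
Lemma~\ref{gap} and Corollary~\ref{conn}, with $h_0\le CE$, give a connected
surface and an index $k$ with
$$\frac{\Gamma_k}{\lambda_1+\sup h^2}\ge cE^{-3/2},\qquad k\le CE^{-2-4/P}.$$
Choose $P$ so that $\alpha(2+4/P)<3/2$, and let $s\to0$. By Theorem~\ref{upper},
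$k\to\infty$.
\end{pf}

\begin{thebibliography}{99}\small

\bibitem{Beu} A. Beurling, An automorphism of product measures,
Ann. of Math. 72 (1960), 189--200.

\bibitem{BK} L. Boutet de Monvel and E. Ya. Khruslov, Averaging of the diffusion
equation on Riemannian manifolds of complex microstructure,
Trans. Moscow Math. Soc. 58 (1997).

\bibitem{CC} D. Chen and Q.-M. Cheng, Extrinsic estimates for eigenvalues of the
Laplace operator, J. Math. Soc. Japan 60 (2008), 325--339.

\bibitem{CZY} D. Chen, T. Zheng, and H. Yang, Estimates of the gaps between
consecutive eigenvalues of Laplacian, Pacific J. Math. 282 (2016), 293--311.

\bibitem{CY} Q.-M. Cheng and H. Yang, Bounds on eigenvalues of Dirichlet
Laplacian, Math. Ann. 337 (2007), 159--175.

\bibitem{EHI} A. El Soufi, E. M. Harrell II, and S. Ilias, Universal inequalities
for the eigenvalues of Laplace and Schr\"odinger operators on submanifolds,
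Trans. Amer. Math. Soc. 361 (2009), 2337--2350.

\bibitem{Har} E. M. Harrell II, Commutators, eigenvalue gaps, and mean curvature
in the theory of Schr\"odinger operators, Comm. Partial Differential Equations 32
(2007), 401--413; arXiv:math/0312372.

\bibitem{HH} E. M. Harrell II and L. Hermi, Differential inequalities for Riesz
means and Weyl-type bounds for eigenvalues, J. Funct. Anal. 254 (2008),
3173--3191.

\bibitem{HS} E. M. Harrell II and J. Stubbe, Trace identities for commutators,
with applications to the distribution of eigenvalues, arXiv:0903.0563.

\bibitem{Kap} N. Kapouleas, Complete embedded minimal surfaces of finite total
curvature, J. Differential Geom. 47 (1997), 95--169.

\bibitem{KY} N. Kapouleas and S.-D. Yang, Minimal surfaces in the three-sphere by
doubling the Clifford torus, Amer. J. Math. 132 (2010), 257--295.

\bibitem{Kar} H. Karcher, Embedded minimal surfaces derived from Scherk's
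examples, Manuscripta Math. 62 (1988), 83--114.

\bibitem{MRT} L. Mazet, M. M. Rodr\'{\i}guez, and M. Traizet, Saddle towers with
infinitely many ends, arXiv:math/0611731.

\bibitem{Men} U. Menne, Second order rectifiability of integral varifolds of
locally bounded first variation, arXiv:0808.3665.

\bibitem{PT} J. P\'erez and M. Traizet, The classification of singly periodic
minimal surfaces with genus zero and Scherk-type ends,
Trans. Amer. Math. Soc. 359 (2007), 965--990.

\bibitem{SA} J. H. Schenker and M. Aizenman, The creation of spectral gaps by
graph decoration, Lett. Math. Phys. 53 (2000), 253--262.

\bibitem{Ser} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Zen} L. Zeng, The gaps of consecutive eigenvalues of Laplacian on
Riemannian manifolds, arXiv:1606.02589.

\end{thebibliography}
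\end{document}
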